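\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\dd}{\mathrm d}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\J}{\mathcal J}
\newcommand{\MM}{\mathcal M}
\newcommand{\WW}{\mathcal W}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\acc}{\mathsf a}
\newcommand{\KK}{\mathsf K}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
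\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ad}{Ad}

\title[Stokes Constants and Morse Trajectories]{Stokes Constants of the Heat Kernel and Morse Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Picard--Lefschetz/Alien correspondence for the heat kernel, conjectured by S.~Li, Y.~Li and X.~Tang, under the assumption that the Lefschetz thimble is bounded. The Borel transform of a heat kernel sector then continues along a ray up to the first geodesic met by the thimble. If that geodesic is nondegenerate, the Stokes constant is the signed count of Morse trajectories on the complexified path space. The conjecture fails without an assumption of this kind. We verify the assumption for the real ray of a locally minimizing geodesic on every complete analytic manifold, for symmetric spaces of any rank, and for the hyperbolic plane with the Hermitian metric used by Li, Li and Tang. In the last case the count is $2$ for every distance and every complex geodesic.
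\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper identifies Stokes constants of the short-time heat kernel expansion with numbers of solutions of a partial differential equation on the complexified manifold. The identification was conjectured by S.~Li, Y.~Li and X.~Tang \cite{LLT}. We begin with the two sides of their conjecture.

\subsection{Formal sectors and Borel singularities}
Let $(M,g)$ be a real analytic Riemannian manifold of dimension $n$. Let $X$ be a connected complexification of $M$ on which $g$ extends to a holomorphic metric. Near the diagonal, the heat kernel at time $\hbar$ has the expansion
\[
\widetilde K(\hbar;x,y)=(4\pi\hbar)^{-n/2}e^{-d(x,y)^2/4\hbar}\,\widetilde u(\hbar;x,y),\qquad \widetilde u=\sum_{j\ge0}u_j\hbar^j,
\]
and the $u_j$ are holomorphic near the diagonal of $X\times X$.

Fix $a,b\in X$. On paths $z:[0,1]\to X$ from $a$ to $b$ consider the holomorphic energy
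\[
\E(z)=\frac14\int_0^1g(\dot z,\dot z)\,\dd t .
\]
Its critical points are the complex geodesics. A geodesic $\gamma$ is \emph{nondegenerate} if its endpoints are not conjugate along it. A \emph{marking} of such a $\gamma$ is a smooth family of nondegenerate geodesics issuing from $a$ that joins the constant geodesic to $\gamma$. For example, take $t\mapsto\gamma(\lambda t)$ and let $\lambda$ run from $0$ to $1$, avoiding the conjugate points by small complex detours. Continuing $\widetilde K(\hbar;a,\cdot)$ along a marking gives the formal sector
\[
\widetilde K_\gamma=(4\pi\hbar)^{-n/2}e^{-\Phi_\gamma/\hbar}\,\widetilde u_\gamma,\qquad
\widetilde u_\gamma=\sum_ju_{\gamma,j}\hbar^j,\qquad \Phi_\gamma=\E(\gamma).
\]
We shall see that the marking affects only its sign, and that the Borel transform $\widehat u_\gamma(\xi)=\sum_ju_{\gamma,j}\xi^j/j!$ converges near $0$. For geodesics $\gamma_j$ we abbreviate $\Phi_j,\widetilde K_j,\widehat u_j$.

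Kontsevich \cite{Kont} predicted that $\widehat u_0$ is singular at differences $\omega=\Phi_1-\Phi_0$ of geodesic energies; see also \cite{KS}. This has been checked from explicit kernels, for instance on hyperbolic spaces \cite{Du,LLT} and, in sub-Riemannian form, on Heisenberg groups \cite{Tang}. The singularity at $\omega$ is measured by the pointed alien operator $\dot\Delta^+_\omega$. We use the convention of \cite{LLT}: one subtracts the continuation passing to the left of $\omega$ from the one passing to the right.

\subsection{Morse trajectories and the Alien operator}
Choose a Hermitian metric $h$ on $X$, a nondegenerate geodesic $\gamma_0$ and a phase $\theta$. Put
\[
f=e^{-i\theta}(\E-\Phi_0).
\]
The downward $L^2$ gradient flow of $\re f$ is
\begin{equation}\label{eq:flow}
\partial_sz=C_z\nabla_t\partial_tz,\qquad z(s,0)=a,\quad z(s,1)=b. \tag{$\dagger$}
\end{equation}
Here $\nabla$ is the Levi-Civita connection of $g$, and the antilinear map $C_z$ is defined by $\re h(C_zv,\xi)=\frac12\re(e^{-i\theta}g(v,\xi))$. Half of the eigenvalues of $C_z$ are negative, so \eqref{eq:flow} is a backward heat equation in half of the directions. Its Cauchy problem is ill posed.

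A \emph{trajectory} is a smooth solution on $I\times[0,1]$, where $I$ is an open interval. It is \emph{complete} if $I=\R$. Along it $\im f$ is constant and $\re f$ decreases by $\int\|\partial_sz\|_h^2\,\dd s$, which we call its \emph{drop}. It \emph{ends}, or \emph{starts}, at $\gamma$ if $z(s)\to\gamma$ in $H^1$ as $s\to+\infty$, or as $s\to-\infty$. Let $\MM(\gamma_1,\gamma_0)$ be the space of complete trajectories from $\gamma_1$ to $\gamma_0$ modulo translation.

\begin{conj}[{\cite[Conjectures 1.3 and 2.37]{LLT}}]\label{conj}
For $\omega=\Phi_1-\Phi_0$ and $\theta=\arg\omega$, the series $\dot\Delta_\omega^+\widetilde K_0$ is an integer multiple of $\widetilde K_1$, and the integer is an appropriate signed count of $\MM(\gamma_1,\gamma_0)$.
\end{conj}

The finite-dimensional statement is classical \cite{Pham,BH,DH} and is reviewed in \cite{LLT0}. The passage to path space follows an idea of Witten \cite{Wi}. The count in Conjecture \ref{conj} has been confirmed in one case: the first complex geodesic of the hyperbolic plane, for sufficiently close endpoints \cite[Section 4]{LLT}. That proof determines all the trajectories and compares their number with the explicit kernel.

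Some compactness hypothesis is needed.

\begin{eg}\label{eg:H2}
Let $\HH^2_\C=\{-z_0^2+z_1^2+z_2^2=-1\}\subset\C^3$, $a=(1,0,0)$ and $b=(\cosh d,\sinh d,0)$ with $d>0$. The geodesics from $a$ to $b$ are
\[
\gamma_k(t)=(\cosh\ell_kt,\sinh\ell_kt,0),\qquad \ell_k=d+2\pi ik,\quad k\in\Z,
\]
and the Stokes constants are $2$ \cite[Section 3]{LLT}. The open subset $\{z_0+z_1\ne0\}$ is another complexification of the hyperbolic plane, and it contains every $\gamma_k$. The function $z_0+z_1$ has different winding numbers along different $\gamma_k$. So this complexification has the same Stokes constants and no connecting trajectories.
\end{eg}

For $E>0$, define the truncated \emph{thimble} $\J(E)$ as the set of paths $z(s)$ lying on trajectories that end at $\gamma_0$ and have drop at most $E$. We use two hypotheses.
\begin{enumerate}
\item[(B)] The thimble is \emph{bounded}: the paths in $\J(E)$ take values in a compact set $\KK\subset X$ and satisfy $\|\dot z\|_{L^2}\le L$ for some $L$.
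\item[(F)] $E$ is the \emph{first} level at which the thimble can meet a geodesic: every nonconstant complete trajectory that ends at $\gamma_0$ with drop at most $E$ has drop exactly $E$ and starts at a nondegenerate geodesic.
\end{enumerate}
Put $\omega=Ee^{i\theta}$. Given (B), hypothesis (F) holds if no geodesic has its energy on the open segment $(\Phi_0,\Phi_0+\omega)$ and those of energy $\Phi_0+\omega$ are nondegenerate (Remark \ref{rmk:F}).

\begin{thm}[Picard--Lefschetz/Alien correspondence]\label{thm:main}
Let $(X,g,h)$ be arbitrary and assume \textup{(B)} and \textup{(F)}. The trajectories in \textup{(F)} start at finitely many geodesics $\gamma_1,\dots,\gamma_p$. Choose markings of $\gamma_0,\dots,\gamma_p$. Each space $\MM(\gamma_j,\gamma_0)$ is compact and has a signed count $\#\MM(\gamma_j,\gamma_0)\in\Z$. The germ $\widehat u_0$ continues analytically along $[0,\omega)$, and near $\omega$
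\begin{equation}\label{eq:main}
\widehat u_0(\xi)=\frac{\log(\xi-\omega)}{2\pi i}\sum_{j=1}^p\#\MM(\gamma_j,\gamma_0)\,\widehat u_j(\xi-\omega)+\text{holomorphic}.
\end{equation}
Consequently
\[
\dot\Delta^+_\omega\widetilde K_0=\sum_{j=1}^p\#\MM(\gamma_j,\gamma_0)\,\widetilde K_j .
\]
\end{thm}

The signed count is defined from the flow equation and its linearization (Definition \ref{def:count}). If the trajectories are regular, it is a finite sum of signs. Otherwise one first perturbs the metric on the path space, and the result does not depend on the perturbation. No formula for the kernel, symmetry or completeness of $X$ is assumed, and the analytic continuation is part of the conclusion. The theorem does not treat degenerate geodesics. Nor does it treat a singularity lying behind another geodesic on the same thimble, where broken trajectories contribute already in finite dimensions \cite{LLT0}.

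\subsection{Bounded thimbles}
In the second part of the paper we verify the hypotheses in three situations. The first concerns arbitrary analytic metrics.

\begin{thm}\label{thm:real}
Let $M$ be complete and let $h$ be real on $TM$. Let $a,b\in M$ be conjugate along no real geodesic. Let $\gamma_0$ be a real geodesic of Morse index zero that is not the only geodesic in its homotopy class. Let $c_*$ be the lowest level such that $\gamma_0$ is joined to another geodesic through real paths with $\E\le c_*$. Let $\Omega$ be the component of $\gamma_0$ in the space of real paths with $\E<c_*$.

Then \textup{(B)} and \textup{(F)} hold for $\theta=0$ and $E=c_*-\Phi_0$, and the thimble is real. For a real geodesic $\gamma$ of energy $c_*$, the number $|\#\MM(\gamma,\gamma_0)|$ is the Euler characteristic of the part of a small descending sphere of $\gamma$ that lies in $\Omega$.
\end{thm}

If $h=g$ on $TM$, these trajectories solve the harmonic map heat flow. Suppose that a single geodesic of energy $c_*$ is adjacent to $\Omega$. The Stokes constant is then $\pm1$ or $\pm2$ if its index is one, $\pm2$ for any other odd index, and $0$ for even index. In the odd case the heat kernel expansion diverges and is not Borel summable along $\R_+$.

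Next let $U/K$ be a symmetric space of compact type with base point $o$. Write $\mathfrak u=\mathfrak k\oplus\mathfrak p$ and let $\mathfrak a\subset\mathfrak p$ be maximal abelian. The manifold $X=U_\C/K_\C$ complexifies both $U/K$ and its noncompact dual. We give it the Hermitian metric
\begin{equation}\label{eq:actionmetric}
|v|_h=\min\{|Y|:\ Y\in\mathfrak u_\C,\ Y\cdot z=v\},\qquad v\in T_zX .
\end{equation}

\begin{thm}\label{thm:sym}
Let $a=o$ and $b=\exp(H)o$, where $H\in\mathfrak a_\C$ and $e^{2\alpha(H)}\ne1$ for all restricted roots $\alpha$. Then \textup{(B)} holds for all $\gamma_0$, $\theta$ and $E$. For almost every $H$, Conjecture \ref{conj} holds for every pair of geodesics from $a$ to $b$. For almost every real point $b$ of the noncompact dual, it holds for the real geodesic $\gamma_0$ and every other geodesic $\gamma_1$.
\end{thm}

Finally we settle the prediction of \cite[Section 4.5]{LLT} as a statement about signed counts.

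\begin{thm}\label{thm:H2}
Give $\HH^2_\C$ the Hermitian metric induced from $\C^3$. For every $d>0$ all thimbles are bounded, and $\#\MM(\gamma_k,\gamma_j)=\pm2$ at the Stokes phase for all $j\ne k$. With the normalization of the sectors used in \cite{LLT}, $\#\MM(\gamma_k,\gamma_0)=2$ for all $k\neq0$.
\end{thm}

\subsection{Method}
We compare both sides of Conjecture \ref{conj} with the classical space of broken geodesics with $N$ steps \cite{Mi}. Dividing the time into $N$ steps multiplies the local radius of convergence in the Borel plane by $N$. On any bounded region of the Borel plane, $\widehat u_0$ is therefore given exactly by a finite-dimensional integral, as long as its cycle can be transported (Section \ref{sec:res}). The gradient flow on broken geodesics is a finite difference scheme for \eqref{eq:flow}. We show that for large $N$ it reproduces each trajectory with its sign and has no others (Section \ref{sec:PL}).

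The Fredholm framework is that of Floer \cite{Fl}. The comparison of two moduli spaces by compactness and Newton iteration follows the pattern of Salamon and Weber \cite{SW}. Three ideas come from \cite{LLT}: a forcing term that is removed by the conservation of $\im f$, the backward uniqueness argument in Section \ref{sec:real}, and the use of angular momentum in Section \ref{sec:H2}.

\part{Theory}

\section{Resurgence analysis}\label{sec:res}

\subsection{Broken geodesics and formal sectors}
Fix a compact set $\KK'\subset X$ containing all geodesics and markings under discussion. Let $N$ be large and odd, let $I_N=\{0,\frac1N,\dots,1\}$, and put $m=n(N-1)$, which is even. The maps $z:I_N\to X$ from $a$ to $b$ with values near $\KK'$ and with short steps form a complex manifold $\PP_N$ of dimension $m$. Put $z^\pm(t)=z(t\pm\frac1N)$ and
\[
\E_N(z)=\frac N4\sum_{t<1}d(z(t),z^+(t))^2,\qquad
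\acc_N(z)=N^2\bigl(\exp_z^{-1}z^++\exp_z^{-1}z^-\bigr).
\]
Then $\dd\E_N(\xi)=-\frac1{2N}\sum_tg(\acc_N,\xi)$. The critical points of $\E_N$ are thus restrictions of geodesics, with the same energy. The kernel of the Hessian consists of the Jacobi fields vanishing at both ends, as in \cite[\S16]{Mi}. We use the same letter for a geodesic and its restriction.

Fix an orthonormal frame at $a$. Its parallel transport along the broken geodesic gives a frame at each vertex, hence a holomorphic volume form $\vol$ on $\PP_N$. Put
\[
P_N(\hbar,z)=(4\pi)^{-m/2}N^{nN/2}\prod_{t<1}\widetilde u\bigl(\hbar/N;z(t),z^+(t)\bigr)=\sum_jP_{N,j}(z)\hbar^j .
\]

\begin{lem}\label{lem:radius}
There is $r>0$, independent of $N$, such that $\widehat P_N(\xi,z)=\sum_jP_{N,j}(z)\xi^j/j!$ is holomorphic for $|\xi|<Nr$ and $z\in\PP_N$.
\end{lem}

\begin{proof}
In normal coordinates the transport equation reads
\[
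u_{j+1}(v)=-u_0(v)\int_0^1\lambda^j(u_0^{-1}\Delta u_j)(\lambda v)\,\dd\lambda .
\]
Cauchy estimates on $j$ nested polydiscs give $|u_j|\le c\,j!\,r^{-j}$ near the diagonal over $\KK'$. This estimate goes back to Hadamard; the proof in \cite[Section 2.2]{LLT} applies unchanged at complex points. Since $j_1!\cdots j_N!\le(j_1+\dots+j_N)!$, we get $|P_{N,j}|\le c_N(j+1)^Nj!\,(Nr)^{-j}$.
\end{proof}

A nondegenerate critical point $\gamma$ has a local thimble, on which $e^{-i\theta}(\E_N-\Phi_\gamma)\ge0$, and a dual thimble, on which it is $\le0$. We orient the thimble by continuity along the marking. At the constant geodesic we use the orientation that makes the leading coefficient in \eqref{eq:stationary} equal to $1$. We orient the dual thimble so that the intersection number of the thimble with it is $+1$. For small $\xi\in e^{i\theta}\R_+$, let $\Gamma_\gamma(\xi)$ be the part of the thimble bounded by the level $\E_N=\Phi_\gamma+\xi$.

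\begin{prop}\label{prop:period}
The continuation defining $\widetilde K_\gamma$ exists, and the marking affects only its sign. For large $N$,
\begin{equation}\label{eq:period}
\widehat u_\gamma=\partial_\xi^{m/2}\phi_\gamma,\qquad
\phi_\gamma(\xi)=\int_{\Gamma_\gamma(\xi)}\widehat P_N(\Phi_\gamma+\xi-\E_N(z),z)\,\vol .
\end{equation}
The function $\phi_\gamma$ is holomorphic near $0$ and vanishes there to order $m/2$.
\end{prop}

\begin{proof}
We claim that the formal stationary phase expansion at $\gamma$ satisfies
\begin{equation}\label{eq:stationary}
\hbar^{-m/2}\int e^{-\E_N/\hbar}P_N\,\vol\sim e^{-\Phi_\gamma/\hbar}\,\widetilde u_\gamma .
\end{equation}
After multiplication by $(4\pi\hbar)^{-n/2}$, the left side is the composition of $N$ copies of $\widetilde K(\hbar/N)$. For nearby real endpoints, \eqref{eq:stationary} follows from the semigroup law and Laplace's method; since the statement is local, we may assume here that $M$ is closed. By analytic continuation it holds near the whole diagonal of $X$. The coefficients on the left are holomorphic in the initial velocity of $\gamma$ as long as $\gamma$ is nondegenerate. They therefore provide the continuation along the marking. They depend on the marking only through the orientation.

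In Morse coordinates, $\phi_\gamma$ is $\xi^{m/2}$ times a convergent power series. We have
\[
\frac1\hbar\int_w^{e^{i\theta}\infty}e^{-\xi/\hbar}\frac{(\xi-w)^j}{j!}\,\dd\xi=\hbar^je^{-w/\hbar}.
\]
Applying this term by term and using \eqref{eq:stationary}, we find that $\phi_\gamma$ is the image of $\hbar^{m/2}\widetilde u_\gamma$ under $\hbar^j\mapsto\xi^j/j!$.
\end{proof}

\subsection{The Picard--Lefschetz formula}
On $\PP_N$ we write $f=e^{-i\theta}(\E_N-\Phi_0)$. Choose any Hermitian metric on $\PP_N$. Let $W$ be the part of the stable manifold of $\gamma_0$, for the downward flow of $\re f$, on which $f\le E$. Let $\gamma_1,\dots,\gamma_p$ be marked nondegenerate geodesics with $f=E$, and suppose that
\begin{equation}\label{eq:closure}
\overline W\ \text{is compact and}\ \overline W\subset W\cup\{\gamma_1,\dots,\gamma_p\}.
\end{equation}
Fix $w_*<E$ close to $E$. The stable manifold of $\gamma_0$ and the unstable manifold of $\gamma_j$ cut the smooth part of $f^{-1}(w_*)$ in $(m-1)$-spheres $\Sigma_0$ and $\Sigma_j$. The points of $\Sigma_0\cap\Sigma_j$ are the flow lines from $\gamma_j$ to $\gamma_0$.

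To fix a sign, bend the two thimbles slightly. Let the thimble of $\gamma_0$ lie over a path in the $f$-plane that crosses the real axis at $w_*$ heading right and down. Let the dual thimble of $\gamma_j$ lie over a path that crosses there heading left and down. Let $n_j$ be the intersection number of the first with the second. Up to a sign fixed by the orientation conventions, $n_j=\Sigma_0\cdot\Sigma_j$.

\begin{prop}\label{prop:PL}
Assume \eqref{eq:closure} and $Nr>E+1$. Then $\widehat u_0$ continues analytically along $[0,\omega)$, and \eqref{eq:main} holds with $n_j$ in place of $\#\MM(\gamma_j,\gamma_0)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:radius}, the integrand of \eqref{eq:period} is holomorphic for $z$ near $\overline W$ and $\xi$ near $[0,\omega]$. A holomorphic form of top degree is closed and vanishes on complex hypersurfaces. Hence the integral depends only on the homology class of the chain relative to the fibre, and it is holomorphic when this class is transported in $\xi$. For $0<w<E$, the set $W\cap f^{-1}(w)$ is a sphere in the smooth part of the fibre, so it can be transported to nearby fibres. This continues $\phi_0$ along $[0,\omega)$.

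Choose a compact neighbourhood $V$ of $(\overline W\cap f^{-1}(E))\cup\{\gamma_1,\dots,\gamma_p\}$ that contains no other critical point and has smooth boundary transverse to $f^{-1}(E)$. Over a small disc centred at $E$, the map $f|_V$ is a Lefschetz fibration with compact fibres. For $w_*$ close to $E$ we have $\Sigma_0\subset V$. Thus $\phi_0$ continues to the universal cover of a punctured disc around $\omega$. It is bounded on sectors of finite opening, as is every such integral at a Morse singularity \cite{Pham}, \cite[Chapter 10]{AGV}.

For $w>E$, let $\Gamma^+$ and $\Gamma^-$ be the chains obtained by passing below and above $E$. The homology of the fibration relative to the fibre over $w$ is generated in degree $m$ by the local thimbles $\Gamma_{\gamma_j}$. The coefficients of $\Gamma^+-\Gamma^-$ are its intersection numbers with the dual thimbles. The bent dual thimble of $\gamma_j$ can be taken disjoint from $\Gamma^-$, and it meets $\Gamma^+$ only over $w_*$. Hence $\Gamma^+-\Gamma^-=\sum_jn_j\Gamma_{\gamma_j}$. It follows that
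\[
\phi_0(\xi)-\frac{\log(\xi-\omega)}{2\pi i}\sum_jn_j\phi_j(\xi-\omega)
\]
is single valued and bounded near $\omega$, hence holomorphic. Differentiate $m/2$ times. No pole appears, because $\phi_j$ vanishes to order $m/2$.
\end{proof}

We also need the sign of a single flow line in terms of its linearization. Let $u$ be a flow line from $\gamma_j$ to $\gamma_0$ at which $\Sigma_0$ and $\Sigma_j$ are transverse. Let $D$ be the linearized flow operator along $u$ in a complex trivialization, so that $\ker D=\R u_s$. For small $\delta$, let $V^s_\delta$ and $V^u_\delta$ be the values at $s=0$ of the solutions of $(D-i\delta)\xi=0$ that decay at $+\infty$ and at $-\infty$. They are oriented, by continuity, by the thimble of $\gamma_0$ and the dual thimble of $\gamma_j$.

\begin{lem}\label{lem:finitesign}
For small $\delta>0$, the flow line $u$ contributes $\sign\det(V^s_\delta,V^u_\delta)$ to $n_j$.
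\end{lem}

\begin{proof}
We may assume $f(u(0))=w_*$. Since the flow preserves $\im f$, every field $\xi$ along $u$ satisfies $\frac{\dd}{\dd s}\im\dd f(\xi)=\im\dd f(D\xi)$. For a solution of $D\xi=i\delta\xi$ the right side is $\delta\re\dd f(\xi)$. Let $\xi^s$ and $\xi^u$ be solutions decaying at $+\infty$ and $-\infty$ that depend smoothly on $\delta$ and equal $u_s$ for $\delta=0$. Since $\dd f(u_s)=-|u_s|^2$, at $s=0$ we get
\[
\im\dd f(\xi^s)=\delta\int_0^\infty|u_s|^2+O(\delta^2),\qquad
\im\dd f(\xi^u)=-\delta\int_{-\infty}^0|u_s|^2+O(\delta^2).
\]
To first order in $\delta$, the determinant is $\det(u_s,T\Sigma_0,\xi^u-\xi^s,T\Sigma_j)$, with the orientations induced by writing $u_s$ first. The spaces $\R u_s$, $T\Sigma_0$, $T\Sigma_j$ span $\ker\im\dd f$. So the sign depends only on the fact that $\im\dd f(\xi^u-\xi^s)<0$. The tangent spaces of the two bent thimbles are spanned by $T\Sigma_0$, $T\Sigma_j$ and vectors $v^s$, $v^u$ close to $u_s$, with $\im\dd f(v^s)>0>\im\dd f(v^u)$. Their determinant has the same sign.
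\end{proof}

\section{Picard--Lefschetz analysis}\label{sec:PL}

\subsection{The discretized flow}
We treat all $N\le\infty$ together, with $I_\infty=[0,1]$, $\E_\infty=\E$ and $\acc_\infty(z)=\nabla_t\dot z$. A sequence $N_i\to\infty$ may take the value $\infty$. Constants are independent of $N$.

We measure paths by a smooth embedding of $X$ in a Euclidean space, and interpolate grid functions linearly when comparing different $N$. Let $\partial$ be the forward difference quotient and $\partial^2$ the centred second difference quotient; for $N=\infty$ they are $t$-derivatives. Let $\|\cdot\|$ be the $L^2$ norm on $I_N$, each grid point having mass $1/N$. For $\xi$ vanishing at $0$ and $1$, summation by parts gives
\begin{equation}\label{eq:GN}
\begin{gathered}
\|\xi\|_\infty^2\le c\|\xi\|\|\partial\xi\|,\qquad
\|\partial\xi\|^2\le\|\xi\|\|\partial^2\xi\|,\\
\|\partial\xi\|_\infty^2\le c\|\partial\xi\|\|\partial^2\xi\|,\qquad
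\|\partial\xi\|_{L^4}^2\le c\|\xi\|_\infty\|\partial^2\xi\|.
\end{gathered}
\end{equation}
Let $\WW_N$ be the space of maps $\xi:\R\times I_N\to\C^n$ that vanish at $t=0,1$ and have finite norm
\[
\|\xi\|_\WW^2=\int_\R\bigl(\|\xi_s\|^2+\|\partial^2\xi\|^2\bigr)\dd s .
\]
We write $\|\cdot\|_{L^2}$ for the norm on the strip. The norm $\|\xi\|_\WW$ controls $\sup_s\|\partial\xi(s)\|$, $\sup|\xi|$ and the $L^4$ norm of $\partial\xi$ on the strip. We use Rellich's theorem in the following form. If $N_i\to\infty$, a sequence bounded in $\WW_{N_i}$ has a subsequence that converges locally uniformly to an element of $\WW_\infty$. Along it $\partial\xi$ converges in $L^2_{\rm loc}$, while $\xi_s$ and $\partial^2\xi$ converge weakly.

A \emph{perturbation} is a pair $(\beta,Z)$. Here $Z(t,x)$ is a smooth vector field on $X$ depending on $t$, with compact support in $(0,1)\times X$. The function $\beta(z)$ is a smooth cutoff function of $\|z-z_*\|^2$ for some smooth path $z_*$, and it vanishes near $\gamma_0,\dots,\gamma_p$. Given a finite list of perturbations and small real parameters $\nu=(\nu_l)$, consider
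\begin{equation}\label{eq:flowN}
z_s=C_z\acc_N(z)-\sum_l\nu_l\,\beta_l(z)\,\overline{\dd f(Z_l)}\,Z_l .
\end{equation}
This is the downward gradient flow of $\re f$ for the Hermitian metric obtained from the $L^2$ metric $(\cdot,\cdot)$ by adding $\sum\nu_l\beta_l(\cdot,Z_l)Z_l$ to its inverse. So $\im f$ is conserved, and the drop of $f$ is comparable to $\int\|z_s\|^2\dd s$. For $N=\infty$ and $\nu=0$ we recover \eqref{eq:flow}.

Let $u(s,t)$ be a smooth family of paths from $a$ to $b$ with relatively compact image and bounded derivatives. Let $e(s,t)$ be the parallel transport along $u(s,\cdot)$ of the fixed frame at $a$. We use the chart $z=\exp_u(e\xi)$. By Taylor's formula, \eqref{eq:flowN} becomes $\FF_N(\xi)=0$, where
\begin{equation}\label{eq:chart}
\FF_N(\xi)=\xi_s-C(s,t,\xi)\,\partial^2\xi-q_N(\xi)+(\nu\text{-terms}).
\end{equation}
Here $q_N$ is a polynomial of degree at most two in the forward and backward difference quotients of $\xi$. Its coefficients are smooth functions of $s$, $t$, $1/N$ and the values of $\xi$ at $t$ and $t\pm1/N$. After a summation by parts, the $\nu$-terms are smooth in $\xi(s)$ for the norm $\|\partial\xi(s)\|$. The linearization at $\xi=0$ is
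\[
D_N=\partial_s-C(s,t)\,\partial^2+B_N(s),\qquad \|B_N(s)\xi\|\le c\|\partial\xi\| .
\]
The matrix $C(s,t)$ is the product of a positive Hermitian matrix and the fixed map $\xi\mapsto e^{i\theta}\bar\xi$. Such matrices form a convex set, and as real matrices they have spectrum in $\R\setminus\{0\}$. By \eqref{eq:GN},
\begin{equation}\label{eq:rem}
\begin{aligned}
\|(\FF_N(\xi)-\FF_N(0)-D_N\xi)(s)\|&\le c\|\xi(s)\|_\infty\|\partial^2\xi(s)\|,\\
\|\dd\FF_N(\xi)-D_N\|_{\WW\to L^2}&\le c\|\xi\|_\WW .
\end{aligned}
\end{equation}
The first bound holds when $\sup|\xi|$ is small and the second when $\|\xi\|_\WW$ is small.

\begin{lem}\label{lem:apriori}
Let $C(s,t)$ be uniformly continuous, with values in a compact set of real matrices whose spectrum lies in $\R\setminus\{0\}$. Then
\[
\|\xi\|_\WW\le c\bigl(\|\xi_s-C\partial^2\xi\|_{L^2}+\|\xi\|_{L^2}\bigr),\qquad\xi\in\WW_N .
\]
\end{lem}

\begin{proof}
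For constant $C$, take the Fourier transform in $s$ and the sine expansion in $t$, which diagonalizes $\partial^2$ for every $N$. The estimate follows from $|(i\tau+\kappa C)^{-1}|\le c(|\tau|+\kappa)^{-1}$ for $\kappa>0$. In general, freeze $C$ with a partition of unity. The commutators have order one in $t$ and are absorbed by \eqref{eq:GN}.
\end{proof}

For a geodesic $\gamma$, let $A_N$ be the linearization of $-C_z\acc_N$ at $\gamma$. It is self-adjoint for the $L^2$ product defined by $\re h$.

\begin{lem}\label{lem:ends}
Let $\gamma$ range over a compact set of nondegenerate geodesics. There is $\rho>0$ such that the following hold for large $N$.
\begin{enumerate}
\item $\|\partial^2\xi\|\le c\|A_N\xi\|$, and $\partial_s+A_N:\WW_N\to L^2$ has a bounded inverse.
\item If $z=\exp_\gamma(e\xi)$ is within uniform distance $3\rho$ of $\gamma$, then $\|\partial^2\xi\|\le c\|\acc_N(z)\|$.
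\end{enumerate}
In particular, no other critical point lies within $3\rho$ of $\gamma$. A solution of finite drop that stays within $3\rho$ of $\gamma$ on a half-line has finite $\WW$-norm there and converges to $\gamma$.
\end{lem}

\begin{proof}
We have $\|\partial^2\xi\|\le c(\|A_N\xi\|+\|\xi\|)$. If the first estimate failed along $N_i\to\infty$, a limit would be a nonzero Jacobi field vanishing at both ends. The inverse of $\partial_s+A_N$ is then obtained from the spectral theorem and the Fourier transform in $s$. Part (2) follows from (1) and \eqref{eq:rem}, because $\acc_N(\gamma)=0$.
\end{proof}

\subsection{Compactness}
Let $\BB_N$ be the set of paths on $I_N$ from $a$ to $b$ with values in $\KK'$ and $\|\partial z\|\le L'$. Their steps are at most $L'/\sqrt N$. In the ambient Euclidean space, $\acc_N(z)-\partial^2z$ is quadratic in the difference quotients of $z$. Hence a solution with values in $\KK'$ and short steps satisfies
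\begin{equation}\label{eq:H1}
\begin{gathered}
\|\partial^2z\|\le c\bigl(\|z_s\|+\|\partial z\|_{L^4}^2\bigr),\\
\Bigl|\frac{\dd}{\dd s}\|\partial z\|^2\Bigr|\le2\|z_s\|\|\partial^2z\|\le c\|z_s\|\bigl(\|z_s\|+\|\partial z\|_{L^4}^2\bigr),
\end{gathered}
\end{equation}
where $c$ depends on $\KK'$ but not on $L'$. In $\BB_N$ we have $\|\partial z\|_{L^4}^2\le c'(1+\|\partial^2z\|^{1/2})$ by \eqref{eq:GN}, where $c'$ may depend on $L'$. So a solution in $\BB_N$ with drop at most $E$ satisfies
\begin{equation}\label{eq:slice}
\|\partial^2z\|\le c'(1+\|z_s\|),\qquad
\|\partial z(s)\|^2\le\|\partial z(s')\|^2+c_1E+c'|s-s'|,
\end{equation}
with $c_1$ independent of $L'$.

\begin{lem}\label{lem:compact}
Let $N_i\to\infty$ and $\nu_i\to\nu$. Let $z_i$ be solutions in $\BB_{N_i}$ on a closed interval, with drop at most $E$. A subsequence converges locally uniformly to a map $z$, and $\partial z_i(s)\to\partial z(s)$ in $L^2$ for almost every $s$. In the interior of the interval, $z$ is a smooth solution for $(\infty,\nu)$, and its drop is at most the lower limit of the drops.

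On interior strips of fixed size, every weak solution in $\BB_\infty$ with drop at most $E$ is smooth, with uniform $C^k$ bounds. The $C^k$ norm of $z_s$ is at most a constant times its $L^2$ norm on a larger strip.
\end{lem}

\begin{proof}
By \eqref{eq:GN} the $z_i$ are equicontinuous, and by \eqref{eq:slice} they are locally bounded in the $\WW$-norm. Rellich's theorem allows us to pass to the limit in the equation, and the drop is lower semicontinuous.

For regularity, work on a short $s$-interval in the chart centred at a fixed smooth path uniformly close to $z(s)$. A difference quotient $\eta$ of $\xi$ in $s$ satisfies
\[
\eta_s-C\eta_{tt}=B_1\eta_t+B_0\eta+(\nu\text{-terms}),
\]
where $C$ is H\"older continuous, $B_1$ is bounded in $L^\infty_sL^2_t$ and $B_0$ is bounded in $L^2$. By \eqref{eq:GN}, for every $\eps>0$ the right side has $L^2$ norm at most $\eps\|\eta\|_\WW+c_\eps\|\eta\|_{L^2}$. Lemma \ref{lem:apriori} and a cutoff in $s$ give $\xi_s\in\WW_{\rm loc}$. By induction the same holds for all $s$-derivatives. Solving the equation for $\xi_{tt}$ then gives all derivatives up to the boundary. The last assertion follows by applying these estimates to the homogeneous linear equation for $\xi_s$.
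\end{proof}

From now on we assume (B) and (F). We choose $\KK'$ with $\KK$ in its interior, and then $L'$ with $L'^2>L^2+c_1E$.

\begin{prop}\label{prop:confine}
Only finitely many geodesics $\gamma_1,\dots,\gamma_p$ occur in \textup{(F)}. For any finite list of perturbations, the following hold when $N\le\infty$ is large and $\nu$ is small.
\begin{enumerate}
\item Every solution of \eqref{eq:flowN} that ends at $\gamma_0$ with drop at most $E$ lies in the interior of $\BB_N$.
\item If such a solution is complete and nonconstant, it starts at one of $\gamma_1,\dots,\gamma_p$. We then call it \emph{connecting}.
\item If $N_i\to\infty$ and $\nu_i\to\nu$, every sequence of connecting solutions has a subsequence that, after translation, converges uniformly to a connecting solution for $(\infty,\nu)$ with the same ends.
\item For $N<\infty$, condition \eqref{eq:closure} holds.
\end{enumerate}
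\end{prop}

\begin{proof}
\emph{Small drop.} Let $\rho'>0$. By Lemma \ref{lem:compact} there is $\eta>0$ with the following property for large $N$. A solution in $\BB_N$, on an interval of length at least one and with drop at most $\eta$, is at each time within $\rho'$ of a geodesic. If $\rho'$ is small and the solution is within $\rho'$ of a nondegenerate geodesic at one time, Lemma \ref{lem:ends} and continuity show that it stays there.

\emph{Long solutions.} Let $N_i\to\infty$ and $\nu_i\to0$. Let $z_i$ be solutions in $\BB_{N_i}$, on $[0,\infty)$ or on $\R$, that end at $\gamma_0$ with drop at most $E$. Let $\sigma_i$ be the last time at which $z_i$ is at distance $\rho$ from $\gamma_0$. For a nonconstant complete solution this time exists, by Lemma \ref{lem:ends}. Suppose that the $z_i$ are complete and nonconstant, or that $\sigma_i\to\infty$.

A subsequence of $z_i(\cdot+\sigma_i)$ converges locally uniformly to a complete trajectory $u$. It is nonconstant, and it ends at $\gamma_0$ by Lemma \ref{lem:ends}. By (F) it has drop $E$ and starts at a nondegenerate geodesic $\gamma$. So the drop of $z_i$ outside $[\sigma_i-T,\sigma_i+T]$ is arbitrarily small when $T$ and $i$ are large. By the previous paragraph, the convergence to $u$ is uniform on the whole domain. If $z_i$ is complete, it starts at $\gamma$ for large $i$, again by Lemma \ref{lem:ends}.

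With $N_i=\infty$ and $\nu_i=0$, this proves that finitely many geodesics occur in (F).

\emph{Proof of \textup{(1)}.} Otherwise there are $z_i$ as above on $[0,\infty)$ with $z_i(0)$ on the boundary of $\BB_{N_i}$. Let $z$ be a locally uniform limit. If the $\sigma_i$ are bounded or do not exist, $z$ ends at $\gamma_0$ and $z(s)\in\J(E)$ for $s>0$. If $\sigma_i\to\infty$, then $z$ is the constant $\gamma$, which is a limit of paths in $\J(E)$. In both cases $z$ has values in $\KK$ and $\|\partial z(s)\|\le L$. So $z_i(0)$ does not touch $\partial\KK'$, and therefore $\|\partial z_i(0)\|=L'$. Apply \eqref{eq:slice} with $s=0$ and a small $s'$ at which $\partial z_i(s')$ converges. Letting $s'\to0$ gives $L'^2\le L^2+c_1E$, a contradiction.

\emph{Proof of \textup{(2)--(4)}.} Part (2) now follows by contradiction from the paragraph on long solutions. It says that (F) holds for all large $N$ and small $\nu$. We may therefore repeat that paragraph with $\nu_i\to\nu$, which gives (3). We may also repeat it with $N$ and $\nu$ fixed. The two cases in the proof of (1) then show that a limit of points of $W$ lies in $W$ or is one of the $\gamma_j$.
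\end{proof}

\begin{rmk}\label{rmk:F}
Assume only (B), and consider a complete trajectory that ends at $\gamma_0$ with drop $E'\le E$. By Lemma \ref{lem:compact}, as $s\to-\infty$ it accumulates in $C^\infty$ at geodesics with $f=E'$. If one of them is nondegenerate, the trajectory starts at it, by the small drop argument. This proves the criterion for (F) stated in the introduction.
\end{rmk}

\subsection{The linearized flow}
Let $u$ be a connecting solution from $\gamma_j$ to $\gamma_0$, with $N=\infty$ and $\nu$ small. We use the chart \eqref{eq:chart} centred at $u$. By Lemmas \ref{lem:ends} and \ref{lem:compact}, $u$ converges to its ends in $C^\infty$. Moreover $u_s$, and the difference between $u$ and each end, are square integrable in $s$ with values in $C^2_t$ near that end. So $D_N$ converges at $\pm\infty$, uniformly in $N$, to the operators $\partial_s+A_N$ of $\gamma_0$ and $\gamma_j$. Lemmas \ref{lem:apriori} and \ref{lem:ends} and a cutoff argument give $T$ such that, for large $N$,
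\begin{equation}\label{eq:semiF}
\|\xi\|_\WW\le c\bigl(\|D_N\xi\|_{L^2}+\|\xi\|_{L^2(|s|\le T)}\bigr).
\end{equation}

\begin{lem}\label{lem:strong}
We have $\|\FF_N(0)\|_{L^2}\to0$ as $N\to\infty$. Suppose that connecting solutions $\exp_u(e\xi_i)$ for $(N_i,\nu_i)\to(\infty,\nu)$ converge uniformly to $u$. Then $\|\xi_i\|_\WW\to0$.
\end{lem}

\begin{proof}
Compare $u(s,\cdot)$ with its tangent geodesic on an interval of length $2/N$. Gronwall's inequality gives $|\acc_N(u(s))|\le c\sup_t|\acc_\infty(u(s))|\le c\sup_t|u_s|$. The last expression is square integrable in $s$, so the first claim follows by dominated convergence. By Lemma \ref{lem:ends}, $\xi_i\in\WW_{N_i}$. Then \eqref{eq:semiF} and \eqref{eq:rem} give $\|\xi_i\|_\WW\le o(1)+o(1)\|\xi_i\|_\WW$.
\end{proof}

We now construct a reference operator. Follow the marking of $\gamma_j$ backwards to the constant geodesic, and then the marking of $\gamma_0$. Parametrize this family smoothly by $s\in\R$, so that it is stationary for $|s|\ge1$. Let $A_N(s)$ be the corresponding operators in the parallel frames, and put
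\[
D_N^{\rf}=\partial_s+A_N(\eps s).
\]
Patch the inverses given by Lemma \ref{lem:ends} with a partition of unity at scale $\eps^{-1/2}$. This gives left and right inverses of $D^\rf_N$ up to errors $O(\eps^{1/2})$. So $D_N^\rf$ is invertible for all small $\eps$ and large $N$, uniformly. We fix such an $\eps$.

Every convex combination of $D_N$ and $D_N^\rf$ has the same form and the same limits at $\pm\infty$, so it satisfies \eqref{eq:semiF}. Hence all these operators are Fredholm of index zero.

The kernel of $D_\infty$ contains $u_s$. We call $u$ \emph{regular} if $\ker D_\infty=\R u_s$. To remove this kernel, choose a cutoff $\chi(s)\ge0$ with compact support and $\chi u_s\neq0$. In the frame $e$, put
\[
\psi=i\chi u_s,\qquad \Lambda\xi=\re\iint\chi\,\xi\cdot\overline{u_s},\qquad
\FF_N^\sharp=\FF_N-\psi\Lambda,\qquad D_N^\sharp=D_N-\psi\Lambda .
\]
For large $N$ and small $\xi\in\WW_N$, at $z=\exp_u(e\xi)$ we have
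\begin{equation}\label{eq:conserve}
\int_\R\im\dd f_z(\FF_N(\xi))\,\dd s=0,\qquad \int_\R\im\dd f_z(\psi)\,\dd s<0 .
\end{equation}
The equality holds because $\im f$ is preserved by the flow and vanishes at both ends. The inequality holds because $\im\dd f(iu_s)=\re\dd f(u_s)\le0$, with equality only where $u_s=0$. Thus the small zeros of $\FF_N^\sharp$ are exactly the solutions of \eqref{eq:flowN} with $\Lambda\xi=0$. Linearizing \eqref{eq:conserve} shows that $D_\infty^\sharp$ is invertible if and only if $u$ is regular.

\begin{prop}\label{prop:generic}
There is a finite list of perturbations such that, for almost every small $\nu$, all connecting solutions with $N=\infty$ are regular.
\end{prop}

\begin{proof}
Let $u$ be a connecting trajectory for $\nu=0$. We claim that the range of $D^\sharp_\infty$ and the fields $\beta(u)\overline{\dd f(Z)}Z$, over all perturbations $(\beta,Z)$, span $L^2$.

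Let $\eta$ annihilate them. Testing on $u_s$ gives $\eta(\psi)=0$, so $\eta$ annihilates the range of $D_\infty$. The formal adjoint $D_\infty^*$ has the same form as $D_\infty$ after reversing $s$, and it has index zero by the same argument. Comparing dimensions shows that the annihilator of the range of $D_\infty$ is the kernel of $D_\infty^*$ in $\WW_\infty$. So $\eta$ is continuous in $s$. Write $\eta(s)=\im\ell_s$ with $\ell_s$ complex linear.

Let $I$ be the interval on which $0<f(u(s))<E$. For $s_0\in I$ we have $u_s(s_0)\ne0$. Indeed, otherwise we could extend $u|_{[s_0,\infty)}$ by a constant. The result would be a weak solution, hence smooth, and it would contradict (F). So $f(u(s))$ is strictly decreasing on $I$, and we can choose $\beta$ such that $\beta(u(s))$ is concentrated near $s_0$. It follows that
\[
\im\bigl(\overline{\dd f(Z)}\,\ell_{s_0}(Z)\bigr)=0\quad\text{for all }Z.
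\]
This forces $\ell_{s_0}$ to be a real multiple of $\dd f$. Thus $\eta=\kappa(s)\im\dd f$ on $I$. Both $\eta$ and $\im\dd f$ solve the adjoint equation, so $\kappa$ is constant.

On each half-line outside $I$, the trajectory $u$ is constant. There $\eta-\kappa\im\dd f$ vanishes at the finite endpoint and solves an equation independent of $s$, whose generator has a basis of eigenvectors. So it vanishes. Finally, $\eta(\psi)=0$ and \eqref{eq:conserve} give $\kappa=0$. This proves the claim.

Finitely many perturbations therefore make $(\xi,\nu)\mapsto\FF_\infty^\sharp$ a submersion near $0$. By Proposition \ref{prop:confine}(3) and Lemma \ref{lem:strong}, finitely many such neighbourhoods contain a translate of every connecting solution for small $\nu$. Combine their lists of perturbations. The zero set of $\FF_\infty^\sharp$ is then a finite-dimensional manifold in each neighbourhood, and we apply Sard's theorem to its projection to $\nu$.
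\end{proof}

\subsection{Orientations and the signed count}
We recall the parity of a path $T_\lambda$, $0\le\lambda\le1$, of real Fredholm operators of index zero with invertible ends \cite{FP}. Choose vectors $\psi_1,\dots,\psi_k$ and functionals $\Lambda_1,\dots,\Lambda_k$, continuous in $\lambda$, such that all the bordered operators
\[
(\xi,x)\longmapsto\Bigl(T_\lambda\xi+\sum x_i\psi_i,\ \Lambda_1\xi,\dots,\Lambda_k\xi\Bigr)
\]
are invertible. Let $R_\lambda:\R^k\to\R^k$ be the corner block of the inverse. The \emph{parity} is $\sign(\det R_0\det R_1)$. It compares the canonical orientations of the determinant lines of $T_0$ and $T_1$. It is independent of the choices, invariant under homotopy and multiplicative under concatenation.

For a path of first order ordinary differential operators on $\R$ with hyperbolic limits, the parity is the sign change of the Evans function $\det(V^s,V^u)$; see \cite{PS}. Here $V^s$ and $V^u$ are the spaces of solutions decaying at $+\infty$ and $-\infty$, oriented continuously.

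\begin{defn}\label{def:count}
The sign of a regular connecting solution $u$ is the parity of the segment from $D_\infty^\sharp$ to $D_\infty^\rf$. Choose a small $\nu$ for which all connecting solutions are regular, taking $\nu=0$ if possible. They are then isolated, hence finite in number up to translation. We define $\#\MM(\gamma_j,\gamma_0)$ as the sum of the signs of those that start at $\gamma_j$.
\end{defn}

\begin{lem}\label{lem:stable}
Let $u$ be regular. For large $N$, the operator $D_N^\sharp$ has a uniformly bounded inverse, and the segment from $D_N^\sharp$ to $D^\rf_N$ has parity $\sign(u)$.
\end{lem}

\begin{proof}
Border the segment for $N=\infty$ by smooth compactly supported functions, used as vectors and as functionals. This is possible by density. Restrict them to the grid to border the segment for finite $N$. All operators on these segments satisfy \eqref{eq:semiF} uniformly.

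Suppose that the bordered operators are not uniformly bounded below. Then there are $N_i\to\infty$, $\lambda_i\to\lambda$ and unit vectors $(\xi_i,x_i)$ whose images tend to zero. By Rellich's theorem, a subsequence converges to a kernel element for $N=\infty$. This element is nonzero by \eqref{eq:semiF}, a contradiction. Since the index is zero, the bordered operators are uniformly invertible. The same argument without borders applies to $D_N^\sharp$.

Solutions of the bordered equations are thus bounded, and they converge to the solutions for $N=\infty$. So the matrices $R_0$ and $R_1$ converge to those for $N=\infty$, which are invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Finiteness and compactness follow from Proposition \ref{prop:confine} and Lemma \ref{lem:strong}. Fix $\nu$ as in Definition \ref{def:count}, and let $N$ be large and odd.

\emph{Step 1: each connecting solution has a discrete counterpart.} Let $u$ be a connecting solution for $(\infty,\nu)$. By Lemmas \ref{lem:strong} and \ref{lem:stable}, the estimate \eqref{eq:rem} and the contraction principle, $\FF_N^\sharp$ has exactly one zero $\xi_N$ in a ball of $\WW_N$ of fixed small radius. Moreover $\|\xi_N\|_\WW\to0$. By \eqref{eq:conserve}, $u^N=\exp_u(e\xi_N)$ is a flow line in $\PP_N$ with the same ends as $u$. Its linearization $D'=\dd\FF_N(\xi_N)$ differs from $D_N$ by $o(1)$ in norm. So $D'-\psi\Lambda$ is invertible, and $u^N$ is a transverse point of $\Sigma_0\cap\Sigma_j$.

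\emph{Step 2: there are no other flow lines.} Consider any sequence of discrete connecting solutions with $N_i\to\infty$. By Proposition \ref{prop:confine}(3), a subsequence of translates converges uniformly to some $u$. Since $\Lambda u_s>0$, a further translation tending to zero achieves $\Lambda\xi_i=0$. By Lemma \ref{lem:strong}, $\xi_i$ lies in the ball of Step 1, so $\xi_i=\xi_{N_i}$. Different classes $u$ give different flow lines, because $u^N\to u$ uniformly. Thus $u\mapsto u^N$ is a bijection for large $N$.

\emph{Step 3: the signs agree.} By Lemma \ref{lem:stable}, $\sign(u)$ is the parity of the segment from $D'-\psi\Lambda$ to $D_N^\rf$. Now fix $N$. The operator $D'$ has kernel spanned by $u^N_s$, and its range is the kernel of $\int\im\dd f$. Both $i$ and $\psi\Lambda$ send $u_s^N$ to a field on which this functional is negative. Hence $D'-\kappa\psi\Lambda$ is invertible for all $\kappa>0$. Also $D'-\delta(\lambda i+(1-\lambda)\psi\Lambda)$ is invertible for $0\le\lambda\le1$ and small $\delta>0$. We may therefore replace $D'-\psi\Lambda$ by $D'-i\delta$.

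We now have a path of ordinary differential operators, so its parity is the product of the signs of the Evans functions at its ends. At $D'-i\delta$ this sign is the contribution of $u^N$ to $n_j$, by Lemma \ref{lem:finitesign}. At $D_N^\rf$, let $\eps\to0$. The operators remain invertible. The spaces $V^s$ and $V^u$ approach the positive and negative spectral subspaces of $A_N(\eps s)$, uniformly in $s$. These are the tangent spaces of the thimbles and dual thimbles along the markings. By our choice of orientations, the Evans function of $D_N^\rf$ is positive. So $\sign(u)$ is the contribution of $u^N$ to $n_j$.

\emph{Step 4: conclusion.} We have shown that $\#\MM(\gamma_j,\gamma_0)=n_j$ for all large odd $N$. Proposition \ref{prop:PL} applies, by Proposition \ref{prop:confine}(4), and gives \eqref{eq:main}.

Condition \eqref{eq:closure} holds for all small $\nu$. So $\Sigma_0$ moves by an isotopy as $\nu\to0$, and $n_j$ equals its value for $\nu=0$. This proves that the count does not depend on the perturbation. Step 3 also shows that it depends on the markings only through the signs of the two sectors.

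Finally, $\widehat u_j$ is the Borel transform of $\hbar\widetilde u_j$ in the convention of \cite{LLT}. The continuation of $\log(\xi-\omega)$ passing to the right of $\omega$ exceeds the one passing to the left by $2\pi i$. So \eqref{eq:main} gives the formula for $\dot\Delta_\omega^+\widetilde K_0$.
\end{proof}

\part{Case studies}

\section{Real thimbles}\label{sec:real}

In this section $\theta=0$ and $h$ is real on $TM$. At a real point, $C_z$ preserves $TM$ and acts on it as the positive operator $\frac12h^{-1}g$. So the flow is tangent to the real paths. The next lemma extends \cite[Section 4.4]{LLT} from the hyperbolic plane to all metrics.

\begin{lem}\label{lem:real}
Let $\gamma_0$ be a nondegenerate real geodesic of index zero. Every trajectory that ends at $\gamma_0$ is real.
\end{lem}

\begin{proof}
In the chart centred at a real path, with a real frame, the equation reads $\xi_s=\mathcal V(\xi)$, where $\mathcal V(\xi)$ is real for real $\xi$. Write $\xi=x+iy$. Then
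\[
y_s=\im\int_0^1\dd\mathcal V(x+i\lambda y)(iy)\,\dd\lambda,
\]
which is a linear equation for $y$. Since $C$ is antilinear, its principal part at $\xi=0$ is $y_s=-Cy_{tt}$.

First centre the chart at $\gamma_0$, and let $Q$ be its Jacobi operator, which is positive. By Lemma \ref{lem:compact}, $\xi(s)\to0$ in $C^2$. So $y_s=CQy+r$ with $\|r\|=o(\|y_{tt}\|)$. For large $s$,
\[
\frac{\dd}{\dd s}\langle Qy,y\rangle=2\langle Qy,CQy+r\rangle\ge0 .
\]
Since $\langle Qy,y\rangle\ge0$ tends to zero, $y$ vanishes for large $s$.

Next suppose that $z(s_1)$ is real, and centre the chart there. For $s$ near $s_1$,
\[
\frac{\dd}{\dd s}\|y_t\|^2=-2\langle y_{tt},y_s\rangle\ge c\|y_{tt}\|^2-c'\|y_t\|\|y_{tt}\|\ge-c''\|y_t\|^2 .
\]
Since $y(s_1)=0$, we get $y=0$ on an interval to the left of $s_1$. The lemma follows by connectedness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
By Lemma \ref{lem:real}, the paths in $\J(E)$ are real and have energy at most $\Phi_0+E$. Since $M$ is complete, (B) holds for every $E$.

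There are finitely many real geodesics below each level. By Morse theory \cite[\S\S16--17]{Mi}, the level $c_*$ is attained and exceeds $\Phi_0$. By Remark \ref{rmk:F}, a nonconstant complete trajectory of finite drop that ends at $\gamma_0$ starts at a real geodesic $\gamma$. It joins $\gamma$ to $\gamma_0$ below the level $\E(\gamma)$, so $\E(\gamma)\ge c_*$. This is (F).

It remains to compute $n_j=\pm\Sigma_0\cdot\Sigma_j$ for $\nu=0$. The discrete flow preserves the real locus of $\PP_N$, which has dimension $m$. So $W$ is an open piece of the real locus for $f<E$, and $\Sigma_0$ bounds the component of $\gamma_0$ in the real set $\{f\le w_*\}$. By \cite[\S16]{Mi}, real broken geodesics have the same sublevel components, critical points and indices as real paths. A geodesic of energy $c_*$ adjacent to $\Omega$ lies in $\overline W$, so it is one of the $\gamma_j$.

Let $\gamma_j$ have index $k$. Choose real Morse coordinates $(x,y)\in\C^k\times\C^{m-k}$ with $f=E-x\cdot x+y\cdot y$. Up to isotopy, $\Sigma_j$ is the part of the fibre where $x$ is real and $y$ is imaginary. Near $\gamma_j$, the sphere $\Sigma_0$ is a union of components of the real part of the fibre. They meet cleanly along the part $S$ of the descending sphere $\{y=0,\ x\in\R^k,\ |x|^2=E-w_*\}$ that lies in $\Omega$. The excess bundle of this intersection is $iTS$. So each component of $S$ contributes its Euler characteristic, up to sign.

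The set $S$ is disconnected only when $k=1$ and it consists of both points. The reflection $x\mapsto-x$ exchanges them and preserves the complex orientation. It reverses the orientation of $\Sigma_j$. It also reverses that of $\Sigma_0$, which bounds a domain oriented by the real volume form. So the two points have the same sign.
\end{proof}

\section{Symmetric spaces}

Let $\langle\cdot,\cdot\rangle$ be the invariant bilinear form on $\mathfrak u_\C$ that defines $g$. It is positive on $\mathfrak u$, and $|Y|^2=\langle Y,\overline Y\rangle$. Passing to the noncompact dual replaces $g$ by $-g$, which only shifts $\theta$ by $\pi$.

Let $\sigma$ be the involution of $U_\C$. For $z=kK_\C$, put $\mathfrak p_z=\Ad_k\mathfrak p_\C$ and $q(z)=k\sigma(k)^{-1}$. Let $\mu:T_zX\to\mathfrak p_z$ be the inverse of the infinitesimal action. Then $g(v,Y\cdot z)=\langle\mu(v),Y\rangle$ for all $Y\in\mathfrak u_\C$.

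Along a path write $\mu=\mu(\dot z)$. The Killing equation and the definition of $q$ give
\begin{equation}\label{eq:moment}
\mu_t=\mu(\nabla_t\dot z),\qquad q_t=2\mu q .
\end{equation}
For the metric \eqref{eq:actionmetric}, we have $|\dot z|_h\le|\mu|$, and the dual norm of $g(v,\cdot)$ is $|\mu(v)|$. So along a trajectory
\[
\eps(s):=\|\mu_t\|=2\|z_s\|_h .
\]
The metric $h$ is complete, because a path of finite length lifts to a bounded path in $U_\C$.

The space $\mathfrak p_z$ is the $(-1)$-eigenspace of $\Ad_{q(z)}\sigma$, and $q(b)=e^{2H}$. The hypothesis on $H$ therefore gives
\begin{equation}\label{eq:regular}
\mathfrak p_a\cap\mathfrak p_b=\mathfrak a_\C .
\end{equation}

\begin{lem}\label{lem:coercive}
On smooth paths from $a$ to $b$ with $|\E|$ bounded, $\|\mu\|_\infty\le c(1+\eps)$, where $\eps=\|\mu_t\|$.
\end{lem}

\begin{proof}
We have $\mu(0)\in\mathfrak p_a$, $\mu(1)\in\mathfrak p_b$ and $|\mu(t)-\mu(0)|\le\eps$. By \eqref{eq:regular},
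\[
\mu(t)=Y_1+iY_2+O(\eps)
\]
for some constant $Y_1,Y_2\in\mathfrak a$.

Work in a faithful self-dual unitary representation of $U$. The matrix $iY_2$ is Hermitian, and its largest eigenvalue $\lambda_1$ is comparable to $|Y_2|$. Suppose $\lambda_1>0$, and choose $\lambda\in[\lambda_1/2,\lambda_1]$ at distance at least $c_2\lambda_1$ from the spectrum, where $c_2$ depends only on the dimension. Split vectors as $v=v_++v_-$ according to the eigenvalues above and below $\lambda$, and put $Q(v)=|v_+|^2-|v_-|^2$. The matrix $Y_1$ is skew-Hermitian and commutes with $Y_2$. So a solution of $v_t=2\mu v$ satisfies
\[
\frac{\dd}{\dd t}Q(v)\ge4\lambda Q(v)+(4c_2\lambda_1-c\eps)|v|^2 .
\]
If $4c_2\lambda_1\ge c\eps$, start with $v_-=0$ and use \eqref{eq:moment}. This gives $\|e^{2H}\|\ge e^{\lambda_1}$. In all cases $|Y_2|\le c(1+\eps)$.

Thus $\|\im\mu\|_\infty\le c(1+\eps)$, the imaginary part being taken with respect to $\mathfrak u$. Since $4\re\E=\|\re\mu\|^2-\|\im\mu\|^2$, we also get $|Y_1|\le c(1+\eps)$.
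\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Consider a trajectory that ends at $\gamma_0$ with drop at most $E$. Then $|\E|\le|\Phi_0|+E$ and $\int\eps^2\,\dd s\le4E$. Fix $s$. For each $k\ge0$ choose $s_k\in[s+2^{-k-1},s+2^{-k}]$ with $\eps(s_k)^2\le2^{k+3}E$. By Lemma \ref{lem:coercive}, the path $z(s_k)$ has speed at most $c2^{k/2}$.

The function $\varphi_k(t)=d_h(z(s_k,t),z(s_{k+1},t))$ vanishes at $t=0$, has Lipschitz constant at most $c2^{k/2}$, and satisfies $\int\varphi_k^2\le2^{-k}E$. Therefore
\[
\sup\varphi_k^3\le3\int\varphi_k^2|\varphi_k'|\le c2^{-k/2}.
\]
Summing the bounds on $\sup\varphi_k$, we see that $z(s)$ is within a bounded distance of $z(s_0)$, which has bounded length. Since $h$ is complete, all these paths lie in a fixed compact set.

On this set, \eqref{eq:H1} and Lemma \ref{lem:coercive} give
\[
\Bigl|\frac{\dd}{\dd s}\|z_t\|^2\Bigr|\le c\eps\bigl(\eps+(1+\eps)\|z_t\|\bigr)\le c(1+\eps^2)(1+\|z_t\|^2).
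\]
Gronwall's inequality on $[s,s_0]$ bounds $\|z_t(s)\|$. This proves (B).

Along a geodesic $\mu$ is constant, so it lies in $\mathfrak a_\C$ by \eqref{eq:regular}. The geodesics from $a$ to $b$ are therefore $\exp(t(H+l))o$, where $l$ runs over the lattice $\{l\in\mathfrak a:\exp(l)o=o\}$. Their Jacobians are products of factors $\sinh\alpha(H+l)/\alpha(H+l)$. These do not vanish, since $e^{2\alpha(l)}=1$. The energies satisfy
\[
4(\Phi_l-\Phi_0)=|l|^2+2\langle l,H\rangle .
\]
For distinct nonzero $l$ and $l'$, the ratio of two such expressions is a nonconstant meromorphic function of $H$. It is real only on a null set. After translating $H$ by lattice vectors, we conclude that for almost every $H$ the energies are distinct and no three are collinear.

For a real point of the noncompact dual we have $H\in i\mathfrak a$. The ratio is then real only when $H$ is orthogonal to the nonzero vector $l/|l|^2-l'/|l'|^2$. So for almost every such $H$, each ray from $\Phi_0$ contains at most one other energy. In both cases (F) holds, and Theorem \ref{thm:main} applies.
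\end{proof}

\section{The hyperbolic plane}\label{sec:H2}

We use the notation of Example \ref{eg:H2}. Write $\langle z,w\rangle=z^T\eta w$ with $\eta=\operatorname{diag}(-1,1,1)$. For the Hermitian metric induced from $\C^3$, the normal line to the quadric at $z$ is spanned by $\eta\bar z$. So \eqref{eq:flow} is equivalent to
\[
z_{tt}=\lambda z+r,\qquad r=2e^{i\theta}\eta\,\overline{z_s},
\]
for some scalar function $\lambda$. Differentiating $\langle z,z\rangle=-1$ gives
\[
\lambda=\langle z_t,z_t\rangle+\langle z,r\rangle,\qquad\partial_t\langle z_t,z_t\rangle=2\langle z_t,r\rangle .
\]
Put $\eps=\|r\|$ and $R=(1+\|z_t\|^2)^{1/2}$. Then $\|z\|_\infty\le cR$, and $\langle z_t,z_t\rangle$ has mean $4\E$. Hence
\begin{equation}\label{eq:H2est}
\|z_{tt}-4\E z\|\le cR^2\eps .
\end{equation}

\begin{lem}\label{lem:H2}
Let $d>0$. On slices of trajectories with $|\E|$ bounded, there are $R_0,c_0>0$ such that $R\ge R_0$ implies $R\eps\ge c_0$.
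\end{lem}

\begin{proof}
Otherwise there are slices with $R\to\infty$ and $R\eps\to0$. By \eqref{eq:H2est}, a subsequence of $z/R$ converges in $H^2$ to a nonzero Dirichlet eigenfunction $v\sin(k\pi t)$, where $v\in\C^3$. The constraint gives $\langle v,v\rangle=0$.

The angular momentum satisfies $\partial_t(z\wedge z_t)=z\wedge r$, which tends to zero in $L^1$. Compare its values at $t=0$ and $t=1$, and divide by $R$. In the limit, $a\wedge v=(-1)^kb\wedge v$. So $v$ is a nonzero multiple of $a\mp b$. But $\langle a\mp b,a\mp b\rangle=-2\pm2\cosh d\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H2}]
Consider a trajectory that ends at some $\gamma_j$ with drop at most $E$. By \eqref{eq:H2est},
\[
\Bigl|\frac{\dd}{\dd s}\log R^2\Bigr|\le\frac{\eps\|z_{tt}\|}{R^2}\le c\Bigl(\frac\eps R+\eps^2\Bigr).
\]
By Lemma \ref{lem:H2}, this is at most $c\eps^2$ wherever $R\ge R_0$. Since $\int\eps^2\,\dd s\le4E$ and the trajectory ends at $\gamma_j$, the quantity $R$ is uniformly bounded. This is (B).

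The geodesics $\gamma_k$ have Jacobian $\sinh\ell_k/\ell_k\ne0$. Their energies $\ell_k^2/4$ are distinct points of a parabola, so no three are collinear. Hence (F) holds for every pair, and Theorem \ref{thm:main} identifies $\#\MM(\gamma_k,\gamma_j)$ with the Stokes constant.

The Stokes constants are computed from the explicit kernel in \cite[Proposition 3.3 and Corollary 3.4]{LLT}. They equal $\pm2$ according to the signs of the sectors, and $\dot\Delta^+_{\Phi_k-\Phi_0}\widetilde K_0=2\widetilde K_k$ for the signs chosen there. Those signs are realized by markings, since the Jacobian has simple zeros.
\end{proof}

In particular, the ill-posed equation \eqref{eq:flow} has a solution connecting any two of the geodesics $\gamma_k$, at every distance $d>0$.

\end{document}
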